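# Exact Limits of Floquet Dissipation Suppression in an Acoustic Two-Level System with Uncertain Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

Exchanging the losses of two coupled cavities in step with their Rabi oscillation slows the decay of a stored sound field. The effect is resonant, so it fails when the coupling departs from its calibrated value. Here we determine how much suppression can be guaranteed over a whole interval of couplings, optimizing over all waveforms, periodic or not. A waveform that must work at all late times has to lock the Rabi phase, which requires a threshold amplitude that we obtain exactly. If the readout time is known in advance, the threshold disappears: a chirped loss exchange of arbitrarily small amplitude covers the interval. We then prove an attainable gain–bandwidth law for the mean-square modulation and evaluate it in elliptic functions. For an interval that is narrow compared with the coupling, periodic driving is optimal up to a half-width of 0.6627 times the required suppression rate. Beyond that point it is suboptimal, by a factor that grows without bound. All results are theoretical.

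# Introduction

Coupled classical resonators can reproduce the Bloch dynamics of a qubit, but only for as long as the field survives. Zhang et al. [1] recently implemented Rabi, Ramsey and echo sequences in two electro-acoustic cavities, and prolonged the oscillations by periodically exchanging the cavity losses. At coupling 8.5 and period 0.06 s, this lowered the threshold loss imbalance from 8.5 to 0.27. The underlying Floquet parity–time transitions have been analyzed for sinusoidal and square waveforms [2,3] and observed in cold atoms [4]. These studies fix the shape of the drive and locate its resonances. They do not determine the best performance available when the coupling is known only to a tolerance.

Related questions have been studied in other settings. Square potentials arise as maximizers of spectral gaps of Schrödinger operators with a prescribed period [5,6]. Comb maps [7] relate the gaps of a Dirac operator to the mean square of its potential [8], and the essential spectrum bounds that mean square from below [9]. Sum rules limit broadband mirrors [10] and time-varying loads [11]. Sweeping through a parametric resonance is a classical way to trade gain for bandwidth [12].

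Here we optimize over every loss waveform in the model of Ref. [1] and prove matching bounds and constructions. To our knowledge, the exact threshold, the attainable gain–bandwidth law and the transition away from periodic driving are new. The sum rule and the gain mechanism of a chirp are known.

**Results**

At zero detuning, the two cavity amplitudes obey

$$i\dot\psi=[\kappa\sigma_x+iu(t)\sigma_z-i\gamma]\psi. \tag{1}$$

Here $\gamma$ is the mean loss and the real function $u$ is the loss imbalance. Ref. [1] uses a periodic square wave for $u$. We use angular units, and take $\kappa$ to be constant but known only to lie in

$$I=[\kappa_1,\kappa_2]=[\kappa_0-c,\kappa_0+c],\qquad 0\le\kappa_1<\kappa_2 .$$

The variables $z_{1,2}=e^{\gamma t}(\psi_0\mp\psi_1)/\sqrt2$ satisfy

$$\dot z=\begin{pmatrix}i\kappa&u\\u&-i\kappa\end{pmatrix}z,\qquad z(T)=\begin{pmatrix}\bar A&\bar B\\B&A\end{pmatrix}z(0),\qquad |A|^2-|B|^2=1. \tag{2}$$

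We call $\lambda_T(\kappa)=T^{-1}\ln|A|$ the *gain spectrum* at readout time $T$. Consider a normalized initial state whose Bloch vector has $x$ component $n_x=|z_2(0)|^2-|z_1(0)|^2$. Since $|B|<|A|$ and $\big||z_2(0)|-|z_1(0)|\big|\ge|n_x|/\sqrt2$,

$$\frac{|n_x|}{\sqrt2}\,e^{-(\gamma-\lambda_T)T}\le\|\psi(T)\|\le2e^{-(\gamma-\lambda_T)T}.$$

Thus $\lambda_T$ is the reduction of the decay rate for every state off the great circle $n_x=0$. That circle contains the fastest-decaying state.

The guaranteed reduction is $h_T(u)=\min_{\kappa\in I}\lambda_T(\kappa)$. A *timed* waveform is designed for a given $T$. A *sustained* waveform is one function on $[0,\infty)$, judged by $h_\infty(u)=\liminf_{T\to\infty}h_T(u)$. Periodic drives belong to the second class.

**Exact threshold for sustained suppression**

Without modulation, the Rabi angles at $\kappa_1$ and $\kappa_2$ drift apart linearly. We show in Method that $h_\infty>0$ forces their difference to remain bounded. This locking requires a minimum amplitude.

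**Theorem 1.** *Let $\kappa_1>0$, and let $\delta_c$ be the unique root in $(0,\kappa_2)$ of*

$$\int_0^{\pi/2}\frac{d\vartheta}{\kappa_1+\delta_c\cos\vartheta}=\int_0^{\pi/2}\frac{d\vartheta}{\kappa_2-\delta_c\cos\vartheta}. \tag{3}$$

*If $\delta<\delta_c$, every measurable waveform with $|u|\le\delta$ has $h_\infty=0$. If $\delta>\delta_c$, some periodic square wave with $|u|\le\delta$ has $h_\infty>0$.*

For $c\ll\kappa_0$, Eq. (3) gives $\delta_c\simeq\pi c/2$. No aperiodic, quasiperiodic or multitone sustained drive can lower this value.

**Removing the threshold by chirping**

A known readout time changes the answer. Divide $[0,T]$ into $N=\lceil\sqrt{\kappa_0T}\rceil$ blocks. Block $j$ contains $n_j=\lfloor T/(N\tau_j)\rfloor$ intervals of length

$$\tau_j=\frac{\pi}{2\nu_j},\qquad \nu_j=\kappa_1-\delta+2(c+\delta)\frac jN .$$

Run the blocks consecutively, with $u=\pm\delta$ changing sign after every interval. Hold $u$ constant during the leftover time. This uses the same two loss values as Ref. [1].

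**Theorem 2.** *For every $\delta>0$ with $\kappa_2\le2(\kappa_1-\delta)$, this waveform satisfies*

$$\liminf_{T\to\infty}h_T\ \ge\ \frac{\delta^2}{\pi(c+\delta)}\Big(1-\frac{\delta^2}{\kappa_1^2}\Big). \tag{4}$$

Take the values $\kappa_0=8.5$ and $\delta=0.4$ of Ref. [1], in the units used there. By Theorem 1, no sustained waveform tolerates a coupling error much above $\pm3\%$, and a tolerance of $\pm10\%$ needs $\delta>1.3$. The chirp covers $\pm10\%$ at the original $\delta=0.4$, with an asymptotic rate of at least $0.04$.

**The gain–bandwidth law**

We next limit the mean square of $u$ instead of its peak. Define

$$P_T(I,h)=\inf\Big\{\frac1T\int_0^Tu^2dt:\ h_T(u)\ge h\Big\},\qquad h>0 .$$

Let $\mathsf P_y$ denote convolution with the Poisson kernel $y/[\pi(x^2+y^2)]$. Call a continuous, integrable function $\lambda\ge0$ *admissible* if

$$\Lambda(x+iy)=|y|+(\mathsf P_{|y|}\lambda)(x)$$

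is subharmonic on $\mathbb C$. For smooth $\lambda$, this is the linear condition $(-\partial_x^2)^{1/2}\lambda\le1$. Set

$$P_*(I,h)=\inf\Big\{\frac2\pi\int_{\mathbb R}\lambda\,d\kappa:\ \lambda\text{ even and admissible},\ \lambda\ge h\text{ on }I\Big\}. \tag{5}$$

**Theorem 3.** *For every $I$ and $h$, $P_T\ge P_*$ at every $T$, and $P_T\le P_*+O(\ln T/T)$ as $T\to\infty$.*

The nonlinear control problem therefore reduces to a linear program. To solve it, let $v_*\tanh v_*=1$ and put $L=1/\sinh v_*=0.6627\ldots$, which is the Laplace limit constant. For $c\le Lh$, define

$$Q(c,h)=\beta^2=c^2+h^2 .$$

For $c>Lh$, choose a modulus $k\in(0,1)$, a point $v\in(0,K)$ and $\beta>0$ satisfying

$$k^2\,\mathrm{cn}^2v+k^2\frac{\mathrm{sn}\,v\,\mathrm{cn}\,v}{\mathrm{dn}\,v}Z(v)=1-\frac EK,\qquad c=\beta\,\mathrm{dn}\,v,\qquad h=\frac{\beta KZ(v)}{K-v}. \tag{6}$$

Here $K$ and $E$ are the complete elliptic integrals and $Z$ is Jacobi's zeta function. A solution always exists. In this case define

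$$Q(c,h)=\beta^2\Big(2-k^2-\frac{2E}K\Big)+\frac{2\beta h}K . \tag{7}$$

**Theorem 4.** *(a) For $I=[0,\kappa_2]$, $P_*=Q(\kappa_2,h)$.*

*(b) For every $I$,*

$$\frac{2Q(c,h)}{1+\beta^2/\kappa_0^2}\le P_*\le2Q(c,h).$$

*(c) Suppose $h_\infty(u)\ge h$ and $\int_0^Tu^2=O(T)$. Then $\liminf T^{-1}\int_0^Tu^2$ obeys the lower bound in (b) with $Q$ and $\beta^2$ both replaced by $c^2+h^2$. A sinusoid attains this bound as $\kappa_0\to\infty$. For $I=[0,\kappa_2]$, the least value is exactly $\kappa_2^2+h^2$, attained by a constant.*

For $c>Lh$ we have $Q<c^2+h^2$, and for $c\gg h$,

$$Q=\frac4\pi ch+\frac{h^2}2+O(h^3/c). \tag{8}$$

Hence, when $\kappa_0\gg\beta$, periodic driving is optimal precisely for $c\le Lh$. On wider intervals, every sustained drive needs a mean square larger than the optimum by a factor that grows as $\pi c/(4h)$.

**Optimality at fixed peak amplitude**

The function $Q$ also governs loss exchange of limited amplitude in the regime $\kappa_0\gg\delta$ of Ref. [1].

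**Theorem 5.** *Fix $c,\delta,h>0$ and put $g=2\delta/\pi$. For all sufficiently large $\kappa_0$, the following hold for every waveform with $|u|\le\delta$.*

*(a) If $Q(c,h)>g^2$, then $h_T<h$ for all $T\ge1/\delta$.*

*(b) If $c^2+h^2>g^2$, then $h_\infty<h$.*

For $c<g$, the square wave of half-period $\pi/(2\kappa_0)$ has $h_\infty\to\sqrt{g^2-c^2}$ as $\kappa_0\to\infty$. In this limit it is the best sustained waveform. It is also the best timed waveform when $c\le g/\cosh v_*\approx0.552\,g$.

Since $Q\ge4ch/\pi$, Theorems 2 and 5 place the best timed rate, for $T\to\infty$ followed by $\kappa_0\to\infty$, in the range

$$\frac{\delta^2}{\pi(c+\delta)}\le h_{\rm opt}\le\frac{\delta^2}{\pi c}.$$

The chirp is therefore asymptotically optimal for $c\gg\delta$, where every sustained waveform gives zero.

**Discussion**

Floquet lifetime extension has two distinct limits under coupling uncertainty. Protection at all late times requires phase locking and has the threshold (3). Protection at a chosen time has no threshold, and its least mean-square cost is given by Eq. (5). The chirp needs only a change of switching times. The mean-square optimizers may require the gain that an active feedback circuit provides.

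These statements concern the two-mode model (1) with static coupling and zero detuning. The constructions approach their stated rates at large $T$, and we have not optimized the finite-time corrections. As with periodic loss exchange, the gain prolongs the signal but does not store an arbitrary Bloch state, because the propagator in Eq. (2) has determinant one. The exact peak-limited timed optimum remains open between $c\approx0.552\,g$ and $c\gg\delta$.

**Method**

**Gain spectra**

**Lemma 1.** *For real $u\in L^2[0,T]$, the function $\lambda_T$ is even and admissible, and*

$$\frac2\pi\int_{\mathbb R}\lambda_T\,d\kappa=\frac1T\int_0^Tu^2dt. \tag{9}$$

Equation (9) is the standard trace formula [13]. We include its short proof.

*Proof.* Replace $\kappa$ by $\zeta=x+iy$ with $y\ge0$. The first row of the propagator becomes $(A^\#,B^\#)$, where $A^\#(\zeta)=\overline{A(\bar\zeta)}$. The quantity $|z_2|^2-|z_1|^2$ is nondecreasing in time, so $|A|\ge1$ and $|B^\#|<|A|$. The transposed propagator belongs to the time-reversed waveform, so also $|B|<|A|$.

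The ratio $f=B^\#/A$ obeys

$$\dot f=2i\zeta f+u(1-f^2),\qquad f(0)=0,\qquad \ln A=-i\zeta T+\int_0^Tuf\,dt. \tag{10}$$

Thus $T^{-1}\ln|A|-y$ is bounded and harmonic, and equals $\mathsf P_y\lambda_T$. At $\zeta=iy$ with $y\to\infty$, the integral form of Eq. (10) gives $f\to0$ uniformly and $2yf\to u$ in $L^2$. Multiplying the Poisson formula by $y$ and using monotone convergence yields Eq. (9).

The function $A^\#/A=A^{-2}+(B/A)(B^\#/A)$ is bounded in the upper half-plane and unimodular on $\mathbb R$. Hence $|A^\#|\le|A|$ there. It follows that $\Lambda=T^{-1}\max(\ln|A|,\ln|A^\#|)$ on $\mathbb C$, which is subharmonic. Evenness follows from $A(-\kappa)=\overline{A(\kappa)}$. ∎

We write $\rho$ for the Riesz measure of $\Lambda$, which is carried by $\mathbb R$. For $\lambda_T$ its density is

$$\pi^{-1}\partial_y\Lambda(x+i0)=-(\pi T)^{-1}\partial_x\arg A .$$

This density is bounded, by Bernstein's inequality and $|A|\ge1$.

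**Locking of the Rabi phase**

Solutions on the circle $n_x=0$ can be written with $z_1=\bar z_2=|z_1|e^{i\theta}$, where

$$\dot\theta=\kappa-u\sin2\theta. \tag{11}$$

The angle $2\theta$ is the Rabi angle. The next lemma is related to Johnson's theorem on rotation numbers [14], but assumes no recurrence of $u$.

**Lemma 2.** *Suppose $h_\infty(u)>0$ and $\int_0^Tu^2=O(T)$. Then Eq. (11) has solutions $\theta_1,\theta_2$ at $\kappa_1,\kappa_2$ with $0<\theta_2-\theta_1<\pi$ for all large times. Moreover, $\rho(I)=O(1/T)$.*

*Proof.* Fix $t\ge0$, and let $r_{t,T}=B/A$ for the propagator from $t$ to $T$. Equation (2) gives $\partial_Tr_{t,T}=u/A^2$. On $I$, $|A|$ grows exponentially and uniformly. Hence $r_{t,T}$ converges uniformly on $I$ to a continuous function $r_t$. This function is unimodular because $1-|r_{t,T}|^2=|A|^{-2}$.

Each $r_{t,T}$ is analytic and bounded by one in the upper half-plane. A weak-* limit is a function of the same kind, with boundary values $r_t$ on $I$. By Schwarz reflection it continues across the interior of $I$. Its modulus is at most one above the axis, so the Cauchy–Riemann equations show that $\arg r_t$ is nondecreasing on $I$.

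The solution with $z_2(T)=0$ has $z_2(t)/z_1(t)=-r_{t,T}$. Letting $T\to\infty$ gives a continuous family of solutions of Eq. (11) with $e^{-2i\theta_\kappa(t)}=-r_t(\kappa)$. Therefore $d=\theta_{\kappa_2}-\theta_{\kappa_1}\le0$ at all times.

Put $\Pi=|z_1(\kappa_1)||z_1(\kappa_2)|$. Direct differentiation gives

$$\frac{d}{dt}(\Pi\sin d)=2c\,\Pi\cos d .$$

So $d$ crosses multiples of $\pi$ only upward. Being bounded above, it eventually stays between two consecutive multiples. Shifting one angle by a multiple of $\pi$ proves the first claim.

Finally,

$$z_2(T)=z_2(0)A\,[1+r_{0,T}\,z_1(0)/z_2(0)],$$

and the bracket has positive real part. Thus $-\arg A$ differs from $\theta_\kappa(T)-\theta_\kappa(0)$ by less than $\pi/2$. Its increment across $I$, which equals $\pi T\rho(I)$, is therefore bounded. ∎

**Square waves and proof of Theorem 1**

In the variables $e^{\gamma t}(\psi_0,i\psi_1)$, the generator is $\kappa J+u\sigma_z$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Conjugation by $J$ reverses the sign of $u$. Intervals of lengths $t_1,\dots,t_n$ with alternating $u=\pm\delta$, starting from $+\delta$, therefore give the propagator $J^nM_{t_n}\cdots M_{t_1}$. Here

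$$M_\tau=\begin{pmatrix}\kappa S&C-\delta S\\-C-\delta S&\kappa S\end{pmatrix},\qquad C=\cos\Omega\tau,\quad S=\frac{\sin\Omega\tau}\Omega,\quad\Omega^2=\kappa^2-\delta^2,$$

and $\det M_\tau=1$. Define

$$\tau_\mp(\kappa)=\int_0^{\pi/2}\frac{d\vartheta}{\kappa\pm\delta\cos\vartheta}=\frac{\arccos(\pm\delta/\kappa)}{\Omega}.$$

For $\kappa\le\delta$, continue $\tau_-$ analytically and set $\tau_+=\infty$. If $\tau_-<\tau<\tau_+$, then $\kappa S>1$, and $M_\tau$ has eigenvalues $e^{\pm\mu}$ with $\cosh\mu=\kappa S$.

Both $\tau_\pm$ are nonincreasing in $\kappa$. As $\delta$ rises from $0$ to $\kappa_2$, $\tau_-(\kappa_1)$ decreases, while $\tau_+(\kappa_2)$ increases to infinity from a smaller initial value. This proves that Eq. (3) has a unique root.

*Sufficiency.* We may assume $\delta_c<\delta<\kappa_2$. Choose $\tau$ between $\tau_-(\kappa_1)$ and $\tau_+(\kappa_2)$. Then $\mu>0$ throughout the compact set $I$, so $h_\infty>0$.

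*Necessity.* Suppose $|u|\le\delta<\kappa_2$ and $h_\infty>0$, and take $\theta_1,\theta_2$ from Lemma 2. The angle $\theta_2$ increases strictly, so we use it as the independent variable:

$$\frac{d\theta_1}{d\theta_2}\le V(\theta_1,\theta_2):=\max_{|a|\le\delta}\frac{\kappa_1-a\sin2\theta_1}{\kappa_2-a\sin2\theta_2}.$$

The function $V$ is Lipschitz and is invariant under shifting both angles by $\pi/2$. It is less than one on both edges of the strip $0\le\theta_2-\theta_1\le\pi$.

Start a solution $\Theta$ of $\Theta'=V(\Theta,\theta_2)$ at a late point of the given trajectory. Comparison gives $\theta_2-\pi<\theta_1\le\Theta<\theta_2$. The increasing period map thus has a bounded orbit, and hence a fixed point. We obtain a solution satisfying

$$\Theta(\theta_2+\pi/2)=\Theta(\theta_2)+\pi/2 .$$

It lies in the open strip, since the edges are crossed transversally.

Along this solution, the maximizing control is $a=\delta\,\mathrm{sgn}\,\Gamma$, where $\Gamma=\kappa_1\sin2\theta_2-\kappa_2\sin2\Theta$. Put $\Sigma=\Theta+\theta_2$ and $d=\theta_2-\Theta$. Then

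$$\Gamma=-R_0\sin(\Sigma-\Sigma_0),\qquad R_0e^{i\Sigma_0}=2c\cos d+2i\kappa_0\sin d,\qquad 0<\Sigma_0<\pi .$$

At a zero of $\Gamma$ we have $V=\kappa_1/\kappa_2$, so $d\Gamma/d\theta_2=-4\kappa_1\sin\Sigma\sin d$. It follows that $\Sigma-\Sigma_0$ crosses multiples of $\pi$ only upward. It advances by $\pi$ per period, so the control switches exactly once per period.

Between consecutive switches the control is constant, and both angles advance by $\pi/2$ in the same time $\tau$. By Eq. (11), their speeds satisfy

$$\dot\Theta\le\kappa_1+\delta|\sin2\Theta|,\qquad \dot\theta_2\ge\kappa_2-\delta|\sin2\theta_2| .$$

Hence $\tau_-(\kappa_1)\le\tau\le\tau_+(\kappa_2)$, which means $\delta\ge\delta_c$. ∎

**Proof of Theorem 2**

Fix $\kappa\in I$. The hypothesis gives $\Omega\tau_j\le\pi$ for every block. The hyperbolic blocks are therefore exactly those with $\tau_-<\tau_j<\tau_+$, and they are consecutive.

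In these blocks $|C|<\delta S$, so $\sigma_zM_{\tau_j}\sigma_z$ has positive entries. Its $n_j$-th power has diagonal entries $\cosh n_j\mu_j$. The product of these blocks thus has norm at least $\prod_j\cosh n_j\mu_j$.

Every other block has $|\mathrm{tr}\,M_{\tau_j}|\le2$. The Chebyshev formula for matrix powers gives $\|M_{\tau_j}^{-n_j}\|=O(n_j)$. The leftover time is $O(N)$. Setting $\mu=0$ outside the hyperbolic window, we find, uniformly in $\kappa$,

$$\lambda_T(\kappa)\ge\frac1N\sum_j\frac{\mu_j}{\tau_j}-O\Big(\frac{N\ln T}T\Big).$$

The Riemann sum converges uniformly to $[2(c+\delta)]^{-1}\int(\mu/\tau)\,d\nu$, with $\tau=\pi/(2\nu)$. The sweep contains the whole window, because

$$\frac{\pi}{2(\kappa+\delta)}<\tau_-<\tau_+<\frac{\pi}{2(\kappa-\delta)} .$$

Put $\xi=\pi/2-\Omega\tau$. Then $\cosh\mu=(\kappa/\Omega)\cos\xi$ is even in $\xi$, and on the window

$$\mu\ge\tanh\mu\ge\sqrt{\delta^2/\kappa^2-\sin^2\xi}.$$

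Substituting $\sin\xi$ as the variable gives $\int\mu\,d\xi\ge\pi\delta^2/(2\kappa^2)$. By convexity of $(\pi/2-\xi)^{-3}$,

$$\int\frac\mu\tau\,d\nu=\frac{\pi\Omega^2}2\int\frac{\mu\,d\xi}{(\pi/2-\xi)^3}\ge\frac{4\Omega^2}{\pi^2}\int\mu\,d\xi\ge\frac{2\delta^2}\pi\Big(1-\frac{\delta^2}{\kappa^2}\Big).$$

This proves Eq. (4). ∎

**Proof of Theorem 3**

The lower bound is Lemma 1.

For the upper bound we use the inverse scattering theorem of Korotyaev and Mokeev [15], stated here in our normalization. Allow complex $u$, with $\bar u$ in the upper right entry of Eq. (2). Fix a subinterval of $[0,T]$, and consider the $L^2$ functions whose support has that convex hull. Then $u\mapsto B$ is a bijection from this class onto the functions $\int b(t)e^{i\kappa(2t-T)}dt$ with $b$ in the same class.

Conjugating $u$ replaces $B(\kappa)$ by $\overline{B(-\kappa)}$. By the Paley–Wiener theorem and uniqueness, a real waveform on $[0,T]$ therefore realizes every entire $B$ that has exponential type at most $T$, lies in $L^2(\mathbb R)$, and satisfies $B(-\kappa)=\overline{B(\kappa)}$.

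We construct $B$ by discretizing a Riesz measure, a standard device [16]. Choose units with $\kappa_2=1$, and put

$$\ell=8+\lceil6\ln T\rceil,\qquad T'=T-\ell,\qquad \eta=1/T'.$$

Let $\lambda$ be even and admissible. It is bounded, by the sub-mean-value inequality on discs. Thus $\Lambda$ has order at most $1/2$ as a function of $\zeta^2$, and its Hadamard representation [17] is

$$\Lambda(\zeta)=\Lambda(i\eta)+\int_0^\infty q(s)\,d\rho(s),\qquad q(s)=\ln\Big|\frac{s^2-\zeta^2}{s^2+\eta^2}\Big| .$$

The measure $\rho$ has no atoms. The representation also shows that $\Lambda(x+iy)$ increases with $y\ge0$.

Let $x_j$ be the jump points of $\lfloor T'\rho([0,s])\rfloor$, and define

$$F(\zeta)=e^{T'\Lambda(i\eta)}\prod_j\frac{x_j^2-\zeta^2}{x_j^2+\eta^2}.$$

For $\mathrm{Im}\,\zeta\ge\eta$, the triangle inequality gives $|q|\le2\ln D$, where $D=1+|\zeta-i\eta|/\eta$. Since $e^{2q}$ is quadratic in $1/(s^2+\eta^2)$, the function $q$ has at most two monotone pieces. Also $q(\infty)=0$, so its total variation is at most $6\ln D$. Integration by parts gives

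$$\big|\ln|F(\zeta)|-T'\Lambda(\zeta)\big|\le6\ln D .$$

The zeros of $F$ are real, so $|F|$ increases with $|\mathrm{Im}\,\zeta|$. Hence $F$ has type at most $T'$.

Now set $B(\kappa)=F(\kappa+i\eta)(\sin\kappa/\kappa)^\ell$. It has type at most $T$ and the required symmetry. On $I$,

$$\ln|B|\ge T'\lambda-O(\ln T).$$

On the whole real line,

$$|B|\le w\,e^{T'\mathsf P_\eta\lambda},\qquad w=e(1+T|\kappa|)^6\min(1,|\kappa|^{-\ell}).$$

We have $w=O(\kappa^{-2})$ for $|\kappa|\ge e$, uniformly in $T$, and $\ln(1+w)=O(\ln T)$ elsewhere. Thus $B\in L^2$. Using $|A|^2=1+|B|^2$,

$$\int\ln|A|\,d\kappa\le T'\int\lambda\,d\kappa+O(\ln T).$$

The constants in these estimates do not depend on $\lambda$.

Finally, take any $\lambda$ feasible in Eq. (5). Apply the construction to $(1-\epsilon)\lambda+\epsilon\lambda_0$, where $\lambda_0$ is a fixed semicircle profile $\sqrt{(b^2-\kappa^2)_+}$ exceeding $h+1$ on $I$. The semicircle is admissible, as shown below, and admissibility is a convex condition. If $\epsilon$ is a sufficiently large multiple of $\ln T/T$, then $h_T\ge h$. Equation (9) bounds the cost by $(2/\pi)\int\lambda+O(\ln T/T)$. Taking the infimum completes the proof. ∎

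**Proof of Theorem 4**

*Existence of the parameters.* Put

$$\chi=k^2\frac{\mathrm{sn}\,v\,\mathrm{cn}\,v}{\mathrm{dn}\,v}=Z(v)+Z(K-v),$$

so that $0<Z(v)<\chi$ on $(0,K)$. Let $G(v)$ be the left side of the first equation in (6). Then

$$G'=-(\chi-Z)\,\mathrm{dn}^2v-\chi E/K-(1-k^2)Z/\mathrm{dn}^2v<0 .$$

Since $G(0)=k^2>1-E/K>0=G(K)$, there is a unique root $v(k)$, continuous in $k$.

As $k\to0$, we have $v\to\pi/4$ and $c/h\to\infty$. As $k\to1$, we have $K(G-1+E/K)\to1-v\tanh v$ locally uniformly, so $v\to v_*$ and $c/h\to L$. Every ratio $c/h>L$ therefore occurs.

For small $k$, $h=\beta k^2/2+O(\beta k^4)$, $K\,\mathrm{dn}\,v=\pi/2+O(k^4)$ and $2-k^2-2E/K=k^4/8+O(k^6)$. These expansions give Eq. (8).

*The extremal spectrum.* If $c>Lh$, put $\alpha=\beta\sqrt{1-k^2}$ and $p^2=(\beta^2E-\beta h)/K$. Otherwise put $\alpha=p=0$. In the upper half-plane take

$$\mathcal R(\zeta)=\sqrt{(\zeta^2-\alpha^2)(\zeta^2-\beta^2)}\sim\zeta^2,\qquad \Lambda^*(\zeta)=\mathrm{Im}\int_\beta^\zeta\frac{s^2-p^2}{\mathcal R(s)}\,ds .$$

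On the real axis, $\mathcal R$ is positive for $|x|>\beta$ and negative for $|x|<\alpha$. It equals $i|\mathcal R|$ on $(\alpha,\beta)$.

The boundary function $\lambda^*$ is even and vanishes for $|x|\ge\beta$. When $\alpha=0$, it is the semicircle $\sqrt{\beta^2-x^2}$. When $\alpha>0$, it equals $h$ on $[-\alpha,\alpha]$, and

$$\lambda^*(\beta\,\mathrm{dn}\,v')=\beta Z(v')+hv'/K,\qquad 0\le v'\le K .$$

This expression is concave in $v'$. It equals $0$ at $v'=0$, and equals $h$ at both $v'=v$ and $v'=K$. Thus $\lambda^*\ge0$ everywhere and $\lambda^*\ge h$ on $[-c,c]$. Rolle's theorem gives $\alpha<p<c$.

In both cases $\partial_y\Lambda^*(x+i0)=\mathrm{Re}[(x^2-p^2)/\mathcal R]\ge0$, so $\lambda^*$ is admissible. Expansion at infinity gives

$$\frac2\pi\int\lambda^*dx=\alpha^2+\beta^2-2p^2=Q(c,h).$$

In particular, $Q\ge4ch/\pi$.

This proves the upper bound in (a), with $c$ replaced by $\kappa_2$. For (b), use $\max\{\lambda^*(\kappa-\kappa_0),\lambda^*(\kappa+\kappa_0)\}$. Its extension dominates both shifted extensions and touches one of them at each real point, so it is subharmonic.

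*The dual certificate.* Define

$$W(\zeta)=\frac{\mathcal R(\zeta)}{\zeta^2-c^2},\qquad \Phi(\zeta)=\mathrm{Im}\int_\beta^\zeta(1-W)\,ds .$$

The function $\Phi$ is the Poisson integral of an even function $\phi$. This function vanishes for $|x|\ge\beta$, is constant on $[-\alpha,\alpha]$, and satisfies

$$\phi(x)=\mathrm{PV}\!\int_x^\beta\frac{|\mathcal R(s)|}{s^2-c^2}\,ds,\qquad\alpha\le x\le\beta .$$

It increases on $(\alpha,c)$, has a logarithmic peak at $c$, and decreases to zero at $\beta$. Hence $\phi\ge0$ whenever $\phi(\alpha)\ge0$.

For $\alpha=0$, direct integration gives $\phi(0)=h\,\mathrm{artanh}(h/\beta)-\beta$. This is nonnegative exactly when $c\le Lh$.

For $\alpha>0$, substitute $s=\beta\,\mathrm{dn}\,v'$ and use the standard integral [18]

$$\mathrm{PV}\!\int_0^K\frac{dv'}{\mathrm{sn}^2v-\mathrm{sn}^2v'}=-\frac{KZ(v)}{\mathrm{sn}\,v\,\mathrm{cn}\,v\,\mathrm{dn}\,v}.$$

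The result is $\phi(\alpha)=\beta K[1-E/K-G(v)]=0$.

As $y\downarrow0$, $\mathrm{Re}\,W(x+iy)\,dx$ tends to a positive measure $m$. Within $[-\beta,\beta]$, this measure consists of a positive density on $(-\alpha,\alpha)$ and two positive atoms at $\pm c$. Outside, its density satisfies $W(x)\ge1-\beta^2/x^2$, because $\alpha<c$.

Apply Green's identity to $\Phi$ and $\Lambda-y$ above a horizontal line, and lower the line to the real axis. This gives

$$\int\lambda\,(dx-dm)=\pi\int\phi\,d\rho-\int\phi\,dx. \tag{12}$$

The limit is valid for every translate of $\lambda_T$ and for $\lambda^*$. Indeed, these functions are continuous, their Riesz densities are bounded at infinity and locally in $L^{3/2}$, and $\phi\in L^3$ has compact support.

For $\lambda^*$, we have $\int\phi\,d\rho=0$, and $\lambda^*=h$ on the part of $m$ inside $[-\beta,\beta]$. Equation (12) then reads

$$\frac\pi2Q=h\,m([-c,c])-\int\phi\,dx .$$

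Now apply Eq. (12) to $\lambda_T(\kappa_0+x)$, assuming $h_T\ge h$. Using $\lambda_T\ge0$, $\phi\ge0$ and the lower bound on $W$, we obtain

$$\int\lambda_T(\kappa)\min\Big\{1,\frac{\beta^2}{(\kappa-\kappa_0)^2}\Big\}d\kappa\ge\frac\pi2Q(c,h). \tag{13}$$

For (a), evenness lets us use the interval $[-\kappa_2,\kappa_2]$, centered at zero. For (b), the weight is at most one on $\kappa>0$ and at most $\beta^2/\kappa_0^2$ on $\kappa<0$. Equation (9) then bounds $P_T$ from below at every $T$. Theorem 3 transfers these bounds to $P_*$.

If $c>Lh$, the semicircle with $\beta^2=c^2+h^2$ exceeds $h$ on $(-\alpha,\alpha)$, where $m$ is positive. Equation (12) is then strictly larger for the semicircle than for $\lambda^*$, which proves $Q<c^2+h^2$.

*Sustained waveforms.* Use the certificate with $\alpha=0$ and $\beta^2=c^2+h^2$, whatever the ratio $c/h$. The function $\phi$ is bounded below and can be negative only inside $(-c,c)$. By Lemma 2, its negative part contributes $O(1/T)$ to Eq. (12). Thus Eq. (13) holds with $Q$ replaced by $c^2+h^2-O(1/T)$. Applying this at rates below $h$, and letting them increase to $h$, gives the lower bounds in (c). This step is close in spirit to the spectral bound of Ref. [9].

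The constant $u=\sqrt{\kappa_2^2+h^2}$ has $h_\infty=h$ on $[0,\kappa_2]$. The sinusoid $u=2\beta\cos2\kappa_0t$ has mean square $2\beta^2$. First-order averaging over one period shows that its Floquet exponent tends to $\sqrt{\beta^2-(\kappa-\kappa_0)^2}$ as $\kappa_0\to\infty$, uniformly on $I$. ∎

**Proof of Theorem 5**

Evaluate Eq. (10) at $\zeta=\kappa_0+iY$. Its integral form first gives $|f|\le\delta/Y$. An integration by parts gives, for every phase $\vartheta$,

$$\int_0^\infty e^{-2Ys}|\cos(2\kappa_0s+\vartheta)|\,ds\le\frac1{\pi Y}+\frac1{\kappa_0}.$$

Because $u$ is real, these estimates imply

$$|f|\le\varepsilon:=\frac\delta{\pi Y}+\frac\delta{\kappa_0}+\frac{\delta^3}{2Y^3}.$$

Equation (10) also yields

$$u\,\mathrm{Re}f=\frac{2Y|f|^2}{1-|f|^2}-\frac12\frac d{dt}\ln(1-|f|^2).$$

For $\varepsilon<1$, it follows that

$$(\mathsf P_Y\lambda_T)(\kappa_0)\le\Big(2Y+\frac1{2T}\Big)\frac{\varepsilon^2}{1-\varepsilon^2}.$$

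Since $\min(1,\beta^2/x^2)\le(Y^2+\beta^2)/(Y^2+x^2)$, Eq. (13) shows that $h_T\ge h$ requires

$$Q(c,h)\le(Y^2+\beta^2)\Big(4+\frac1{YT}\Big)\frac{\varepsilon^2}{1-\varepsilon^2}.$$

Take $Y=\sqrt{\delta\kappa_0}$. As $\kappa_0\to\infty$, the right side tends to $4\delta^2/\pi^2=g^2$, uniformly for $T\ge1/\delta$. This proves (a). The sustained version of Eq. (13) proves (b).

Finally, set $\tau=\pi/(2\kappa_0)$ in $\cosh\mu=\kappa S$. Then $\mu/\tau\to\sqrt{g^2-(\kappa-\kappa_0)^2}$, which is the square-wave rate quoted after the theorem. ∎

**Data availability**

No experiments or simulations were performed. The numerical examples are evaluations of the stated formulas.
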